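\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Util}{\widetilde{U}}
\newcommand{\iscontr}{\mathsf{isContr}}
\newcommand{\isequiv}{\mathsf{isEquiv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fib}{\twoheadrightarrow}

\begin{document}

\title[Univalence without extending equivalences]{Univalence for elegant Reedy
presheaves without extending equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homotopy type theory, univalence axiom, elegant Reedy category}

\begin{abstract}
We give a short proof of Shulman's theorem that simplicial presheaves on an
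elegant Reedy category model type theory with univalent universes.
Fibrancy of the universes is proved by alternating a fibrant replacement with a
pushout, and univalence by concatenating three paths.
We need neither minimal fibrations, nor Reedy induction, nor the equivalence
extension property, and Voevodsky's simplicial model is obtained as a special
case rather than assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A proof written in \emph{homotopy type theory}~\cite{hott} establishes a theorem
in every homotopy theory that interprets its rules.
Most of these rules can be interpreted in a wide range of model categories, with
types as fibrations and identity types as path objects~\cite{aw,lw}.
The difficult ones concern the \emph{universe}.
This must be a fibrant object, it must classify small fibrations strictly, and
it must satisfy the \emph{univalence axiom}, which says that its paths are the
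same as equivalences.

Voevodsky built such universes in simplicial sets~\cite{kl}, using minimal
fibrations to prove their fibrancy.
Shulman~\cite{sh15} extended this to the Reedy model category $\sSet^{\cC\op}$
for any \emph{elegant Reedy category} $\cC$, obtaining a univalent universe for
each inaccessible cardinal above the number of arrows of $\cC$.
His proof of fibrancy is an induction over $\cC$ that calls on Voevodsky's
theorem at each step.
Cisinski~\cite{cis} gave another for Eilenberg--Zilber categories, by
generalizing minimal fibrations.
It has since become standard to deduce fibrancy from the \emph{equivalence
extension property}, the lemma that Voevodsky used for
univalence~\cite{cchm,sat,sh19,accrs}; see~\cite{riehl} for an exposition.
This is the shortest route to Shulman's theorem that we know of in the
literature.

In this paper we prove the theorem without that lemma.
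To extend a fibration $P\fib A$ along an acyclic cofibration $A\subseteq B$, we
take a fibrant replacement over $B$, which spoils the part over $A$.
We then collapse that part back onto $P$, which spoils fibrancy.
If these two steps are repeated long enough, the result has both properties, and
so the universe is fibrant.
Univalence then follows because an equivalence is a span of acyclic fibrations,
and each acyclic fibration gives a path in the universe for formal reasons.

\begin{rmk}
We have not found the collapsing argument in the literature.
Its closest relatives, such as~\cite[\S3.2]{kv} and~\cite[\S5]{sh19}, also start
from a fibrant replacement over $B$, but cut it down by equivalence extension.
The other ingredients have known sources.
The universes are those of Hofmann and Streicher~\cite{hs,str}, and the way we
push forward acyclic fibrations is ``Joyal's trick''~\cite[Lemma~2.17]{cis}.
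The reduction of univalence to contractible families is due to Orton and
Pitts~\cite{op}; we shorten it by taking paths in a type of \emph{maps}, which
removes the need to compute transport.
Unlike the cubical arguments of~\cite{cchm,op}, ours is not constructive.
\end{rmk}

Only three properties of the model structure are used.
We list them in \S\ref{sec:plan}, where we also compare our plan with the usual
one.
Assuming these, we construct fibrant universes in \S\ref{sec:universes},
interpret type theory in \S\ref{sec:model}, and prove univalence in
\S\ref{sec:paths}.
In \S\ref{sec:elegant} we observe that elegant Reedy presheaves have the three
properties.

As for notation, we write $X|_A$ for the preimage of a subpresheaf $A\subseteq B$
under a map $X\to B$, and $\Pi_f$ for the right adjoint of pullback along $f$.
The sets $V_\alpha$ are the stages of the cumulative hierarchy, and inaccessible
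cardinals are uncountable.

\section{On proofs of fibrancy and univalence}\label{sec:plan}

Let $\cC$ be a small category.
We regard $\sE=\sSet^{\cC\op}$ as the category of presheaves of sets on
$\cD=\cC\times\Delta$, with representables $h_d$, and we write $I$ for the
simplicial set $\Delta^1$, constant in $\cC$.
Until \S\ref{sec:elegant}, we suppose that $\sE$ has a model structure with the
following properties.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item The cofibrations are the monomorphisms.\label{h1}
\item It is right proper, and simplicial for the usual enrichment.\label{h2}
\item The fibrations are the maps with the right lifting property against a set
$\cJ$ of acyclic cofibrations with representable codomains.\label{h3}
\end{enumerate}
Three standard consequences are immediate.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Pullback along a fibration $f$ preserves acyclic cofibrations, so $\Pi_f$
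preserves fibrations.\label{a}
\item Pullback along any map $f$ preserves cofibrations, so $\Pi_f$ preserves
acyclic fibrations.\label{b}
\item A map is a fibration if all its pullbacks to representables are.\label{c}
\end{enumerate}

Let $|\cC|$ be the number of arrows of $\cC$, put $\mu=\max(|\cC|,\aleph_0)$, and
fix an inaccessible $\kappa>|\cC|$.
After replacing the objects and arrows of $\cC$ by ordinals below $\mu$, we have
$\cD\in V_\kappa$ for every such $\kappa$.
We write $|X|$ for the total number of elements of a presheaf $X$, so that
$|h_d|\le\mu$.
A map is \textbf{$\kappa$-small} if the fiber over each element has cardinality
less than $\kappa$.
We will need the usual bound on factorizations.
\begin{enumerate}[label=(\alph*),leftmargin=*,start=4]
\item If $|X|,|B|<\kappa$, then any map $X\to B$ factors as an acyclic
cofibration $X\to R$ followed by a fibration $R\fib B$, with
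$|R|<\kappa$.\label{d}
\end{enumerate}
Indeed, the small object argument for $\cJ$ needs only $\mu^+<\kappa$ steps, and
a step applied to a presheaf with $\nu<\kappa$ elements adds at most
$(\nu+|B|+2)^\mu<\kappa$ new ones.

The proof has four parts.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Construct an object $U$ classifying $\kappa$-small fibrations.
\item Show that $U$ is fibrant.\label{s2}
\item Make the type-forming operations strictly stable under substitution.
\item Show that $U$ is univalent.\label{s4}
\end{enumerate}
The usual treatment of~\ref{s2} and~\ref{s4} rests on the equivalence extension
property: given $A\subseteq B$, a fibration $R\fib B$, and a weak equivalence
$w\colon P\to R|_A$ of fibrations over $A$, there is a weak equivalence $G\to R$
of fibrations over $B$ that restricts to $w$.
One defines $G$ by pushing $w$ forward along $R|_A\subseteq R$.
If $w$ is an acyclic fibration, then~\ref{b} finishes the proof.
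The work lies in the general case, which is handled by extending fiberwise
deformation retractions or by comparing mapping path fibrations.
One must then deduce~\ref{s2}, and for~\ref{s4} one must relate extensions of
weak equivalences to the type-theoretic object of equivalences, as
in~\cite[\S4]{sh15}.

We will prove~\ref{s2} directly, with no homotopies or dependent products.
Once $U$ is fibrant its paths can be reversed and concatenated, and so the easy
case~\ref{b} is enough for~\ref{s4}.

\section{Constructing fibrant universes}\label{sec:universes}

A \textbf{family} over $\Gamma\in\sE$ is a presheaf of sets $X$ on the category
of elements of $\Gamma$.
It has a total presheaf $\Gamma.X$ with a projection to $\Gamma$, and every map
into $\Gamma$ is isomorphic to such a projection.
Families are reindexed by precomposition, which is strictly functorial.
A \textbf{type} is a family whose projection is a fibration.

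For an ordinal $\alpha$, let $U_\alpha(d)$ be the set of types over $h_d$ all of
whose values belong to $V_\alpha$.
This defines a presheaf $U_\alpha$, and \emph{maps $\Gamma\to U_\alpha$ are the
same as $V_\alpha$-valued types over $\Gamma$}, naturally in $\Gamma$.
Namely, a type gives the map sending $\gamma\colon h_d\to\Gamma$ to its
reindexing along $\gamma$.
Conversely, a map $a$ gives the family $\gamma\mapsto a(\gamma)(\id_d)$, which is
a type by~\ref{c}.
We write $\Util_\alpha\fib U_\alpha$ for the projection of the type corresponding
to the identity map.
We also put $U=U_\kappa$, and call the $V_\kappa$-valued types \textbf{small}.

The following realignment lemma is standard~\cite{kl,str,cis}.
With $A=\emptyset$, it says that every $\kappa$-small fibration is a pullback of
$\Util_\kappa\fib U_\kappa$.

\begin{lem}\label{lem:realign}
Let $A\subseteq B$, let $Q\fib B$ be a $\kappa$-small fibration, and let $X$ be a
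small type over $A$ with an isomorphism $\varphi\colon A.X\cong Q|_A$ over $A$.
Then $X$ extends to a small type $Z$ over $B$, and $\varphi$ to an isomorphism
$B.Z\cong Q$ over $B$.
\end{lem}
\begin{proof}
For each element $b$ of $B$, choose a set $Z(b)\in V_\kappa$ and a bijection from
it to the fiber of $Q$ over $b$, using $X(b)$ and $\varphi$ when $b$ is in $A$.
Transfer the restriction maps of $Q$ along these bijections.
Over $A$ this gives the restriction maps of $X$, since $\varphi$ is natural.
\end{proof}

Now fix $A\subseteq B$ in $\cJ$ and a $\kappa$-small fibration $P\fib A$.
Call a presheaf $T$ over $B$ a \textbf{thickening} of $P$ if $|T|<\kappa$, if
$T|_A=P$ as presheaves over $A$, and if the inclusion $P\subseteq T$ is a weak
equivalence.
Thus $P$ is a thickening of itself, and we are looking for a thickening that is
a fibration over $B$.

\begin{lem}\label{lem:collapse}
Every thickening $T$ is contained in a thickening $T^+$ such that the inclusion
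factors over $B$ as $T\to R\to T^+$, with $R\fib B$ a fibration.
\end{lem}
\begin{proof}
Use~\ref{d} to factor $T\to B$ as $T\subseteq R\fib B$.
Then $P\subseteq R$ is an acyclic cofibration, and by~\ref{a} so is
$R|_A\subseteq R$.
By 2-out-of-3, so is $P\subseteq R|_A$.
Since $P\fib A$ is a fibration, there is therefore a retraction
$r\colon R|_A\to P$ over $A$.
Form the following pushout over $B$.
\[\xymatrix{
R|_A \ar[r]^-{\sim}\ar[d]_r & R\ar[d]\\
P\ar[r] & T^+
}\]
The bottom map is an acyclic cofibration, since the top one is.
The elements of $T^+$ are those of $P$ together with those of $R$ not lying over
$A$, so $T^+$ is a thickening.
The map $R\to T^+$ is $r$ over $A$ and the identity elsewhere.
As $r$ fixes $T|_A=P$, its restriction to $T$ is an inclusion.
\end{proof}

\begin{thm}\label{thm:fibrant}
The universe $U$ is fibrant.
\end{thm}
\begin{proof}
Given $A\subseteq B$ in $\cJ$ and a small type $X$ over $A$, we must extend $X$ to
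$B$.
Put $P=A.X$ and $\lambda=\mu^+$.
Define $T_\alpha$ for $\alpha\le\lambda$ by $T_0=P$ and
$T_{\alpha+1}=T_\alpha^+$, taking unions at limits.
These unions are again thickenings: their size is less than $\kappa$ because
$\lambda<\kappa$, inclusions of thickenings are acyclic cofibrations by
2-out-of-3, and acyclic cofibrations are closed under transfinite composition.

Consider a lifting problem for $T_\lambda\to B$ against some $K\subseteq L$ in
$\cJ$.
Since $|K|\le\mu$, the map $K\to T_\lambda$ lands in $T_\alpha$ for some
$\alpha<\lambda$.
The inclusion $T_\alpha\subseteq T_\lambda$ factors through a fibration
$R\fib B$, in which the problem can be solved.
Hence $T_\lambda\to B$ is a $\kappa$-small fibration restricting to $P$, and
Lemma~\ref{lem:realign} provides the extension.
\end{proof}

\begin{rmk}
When the domains of the maps in $\cJ$ are finitely presentable, as for simplicial
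or bisimplicial sets, a single replacement suffices.
Take $T=P$ above, and extend the idempotent
$R|_A\xrightarrow{r}P\subseteq R|_A$ along the acyclic cofibration
$R|_A\subseteq R$ to an endomorphism $e$ of $R$ over $B$.
The colimit of $R\xrightarrow{e}R\xrightarrow{e}\cdots$ is a filtered colimit of
fibrations over $B$, hence a fibration.
Over $A$ it splits the idempotent, and so restricts to $P$.
\end{rmk}

\section{Interpreting type theory}\label{sec:model}

By a \emph{model} we mean a category with families whose type and term formers
commute strictly with substitution.
Since our types are already reindexed strictly, we can construct one without
appealing to a coherence theorem.

Recall that the families over presheaves, with sections as terms, form a model
with a unit type, dependent sums, dependent products, and extensional equality
types, which we write $x\equiv y$~\cite[\S4]{hof}.
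These operations preserve $V_\kappa$-valued families, since each new value is a
set of tuples or functions built from $\cD$ and at most $\mu$, or at any rate
fewer than $\kappa$, of the given values.

The unit type is a type, and types are closed under dependent sums because
fibrations compose, and under dependent products by~\ref{a}.
For a type $X$ over $\Gamma$, we define the intensional identity type by
\[ (x=_X y)\;:=\;\textstyle\sum_{\pi:I\to X}(\pi(0)\equiv x)\times(\pi(1)\equiv y), \]
with the constant paths as reflexivity.
Its projection is the fiberwise path fibration over
$\Gamma.X\times_\Gamma\Gamma.X$, so it is a type by~\ref{h2}, and it is small if
$X$ is.

Only the eliminator for identity types involves a choice.
For a type $C$ over $\Theta$, with $E=\Theta.C$, the map
\[ \rho_C\colon E^I\longrightarrow \Theta^I\times_\Theta E \]
recording the projection and the initial point of a path is an acyclic fibration
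by~\ref{h2}.
Call a section of $\rho_C$ a \textbf{path lifting} if it lifts constant paths to
constant paths.
Since $(-)^I$ preserves pullbacks, reindexing $C$ pulls back $\rho_C$, and so
path liftings can be reindexed.
As in~\cite{kl}, we make our choices in the universal case.

\begin{lem}\label{lem:lifting}
Path liftings can be chosen for all types, compatibly with reindexing.
\end{lem}
\begin{proof}
By recursion on $\alpha$, we choose a path lifting $\ell_\alpha$ for
$\Util_\alpha\fib U_\alpha$ that restricts to $\ell_\beta$ along
$U_\beta\subseteq U_\alpha$ for all $\beta<\alpha$.
(To do this for all ordinals at once we use global choice, which is conservative
over ZFC.)
The requirements prescribe $\ell_\alpha$ on the constant paths, and on the
subpresheaves $U_\beta^I\times_{U_\beta}\Util_\beta$.
By induction these prescriptions agree on overlaps, so they define a section on
a subpresheaf, which extends because we have an acyclic fibration.
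Every type is $V_\alpha$-valued for some $\alpha$; give it the reindexing of
$\ell_\alpha$, which does not depend on $\alpha$.
\end{proof}

The eliminator is now obtained in the familiar way (compare~\cite{bg}).
Let $\Theta$ be the context $(\gamma:\Gamma,\ x,y:X,\ \pi:x=_Xy)$, whose points
we write as $(\gamma,\pi)$.
Let $C$ be a type over $\Theta$, and let $c(\gamma,x)$ be a section of $C$ over
the constant paths.
Using the minimum map $\wedge\colon I\times I\to I$, we have a path
\[ s\longmapsto\bigl(\gamma,\ t\mapsto\pi(s\wedge t)\bigr) \]
in $\Theta$ from the constant path at $\pi(0)$ to $(\gamma,\pi)$.
Lift it starting from $c(\gamma,\pi(0))$, and let $\mathsf{J}(c)(\gamma,\pi)$ be
the endpoint of the lift.
If $\pi$ is constant then so is the lift, which gives the computation rule.
Stability under substitution follows from Lemma~\ref{lem:lifting}.

\begin{thm}\label{thm:model}
The types form a model of intensional type theory with dependent sums, dependent
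products, identity types, and function extensionality.
The objects $U_\kappa$, for inaccessible $\kappa>|\cC|$, form a cumulative
hierarchy of universes in it, strictly closed under these type formers.
\end{thm}
\begin{proof}
Exchanging the two arguments gives a map $\prod_x(fx=gx)\to(f=g)$.
So products of contractible types are contractible, and this implies function
extensionality~\cite[Theorem~4.9.5]{hott}.
By Theorem~\ref{thm:fibrant}, the constant family $U_\kappa$ is a type.
Its terms are exactly the $V_\kappa$-valued types, which are closed under the
type formers.
If $\kappa<\kappa'$, then $U_\kappa$ is itself $V_{\kappa'}$-valued.
The inclusion $U_\kappa\subseteq U_{\kappa'}$ respects the type formers because
their definitions do not mention $\kappa$.
\end{proof}

\section{Paths in the universe}\label{sec:paths}

For a small type $Y$ over $\Gamma$, consider the type
\[ U_{/Y}\;:=\;\textstyle\sum_{Z:U}(Z\to Y). \]
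A term of it is a small type $Z$ over $\Gamma$ with a map $\Gamma.Z\to\Gamma.Y$
over $\Gamma$.
A path between two terms is a small type $Z$ over $\Gamma\times I$ with a map
$(\Gamma\times I).Z\to\Gamma.Y$ over $\Gamma$, restricting to the given terms at
the two ends.

\begin{lem}\label{lem:path}
Let $M$, $X$, $Y$ be small types over $\Gamma$, and let
$p\colon\Gamma.M\to\Gamma.X$ and $g\colon\Gamma.X\to\Gamma.Y$ be maps over
$\Gamma$.
If $p$ is an acyclic fibration, then there is a path from $(M,gp)$ to $(X,g)$ in
$U_{/Y}$.
\end{lem}
\begin{proof}
Let $j\colon\Gamma.X\to\Gamma.X\times I$ be the inclusion at $0$, and let
$W\to\Gamma.X\times I$ be $\Pi_j(p)$, which is an acyclic fibration by~\ref{b}.
Its fiber over an element $h_d\to\Gamma.X\times I$ is the set of lifts through
$p$ of the map $j^*h_d\to\Gamma.X$.
Since $j^*h_d\subseteq h_d$ has at most $\mu$ elements, this set has cardinality
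less than $\kappa$.
Moreover, $j^*h_d$ is all of $h_d$ for an element over $0$, and is empty for an
element over $1$.
So $W\to\Gamma.X\times I$ restricts to $p$ over $0$ and to an isomorphism over
$1$.

The composite $W\to\Gamma\times I$ is therefore a $\kappa$-small fibration whose
ends are identified with $\Gamma.M$ and $\Gamma.X$.
Lemma~\ref{lem:realign}, applied to
$\Gamma\times\{0,1\}\subseteq\Gamma\times I$, extends these identifications to an
isomorphism $(\Gamma\times I).Z\cong W$, where $Z$ is a small type with ends $M$
and $X$.
This $Z$, with the map $W\to\Gamma.X\times I\to\Gamma.X\xrightarrow{g}\Gamma.Y$,
is the required path.
\end{proof}

Recall Voevodsky's definitions
\[ \iscontr(C):=\textstyle\sum_{c:C}\prod_{c':C}(c=c'),\qquad
   \isequiv(f):=\prod_{y:Y}\iscontr\bigl(\sum_{x:X}fx=y\bigr), \]
and $(X\simeq Y):=\sum_{f:X\to Y}\isequiv(f)$.
Univalence asserts that the canonical map $(X=_UY)\to(X\simeq Y)$ is an
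equivalence for all $X,Y:U$.
We use three elementary facts, which hold in any model with function
extensionality.
The type of paths with one fixed endpoint is
contractible~\cite[Lemma~3.11.8]{hott}.
Any two terms of $\isequiv(f)$ are equal~\cite[Lemma~4.4.4]{hott}.
A fiberwise map is an equivalence on fibers if it is one on total
types~\cite[Theorem~4.7.7]{hott}.

Note also that if $\iscontr(C)$ has a term, then the projection of $C$ is an
acyclic fibration.
Indeed, such a term consists of a section and a homotopy making the projection a
simplicial homotopy equivalence, hence a weak equivalence.

\begin{thm}\label{thm:univalent}
The universe $U$ is univalent.
\end{thm}
\begin{proof}
Work in the context $\Gamma=(Y:U,\ X:U,\ f:X\to Y,\ e:\isequiv(f))$.
Consider the small type
\[ M\;:=\;\textstyle\sum_{x:X}\sum_{y:Y}(fx=y), \]
with its projections $p$ to $X$ and $q$ to $Y$.
The fibers of $p$ are types of paths with one fixed endpoint, and those of $q$
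are contractible by $e$.
So both are acyclic fibrations, and we have three paths in $U_{/Y}$:
\[ (X,f)\;=\;(M,fp)\;=\;(M,q)\;=\;(Y,\id). \]
The first, reversed, and the third come from Lemma~\ref{lem:path}.
The second is constant at $M$, and at time $t$ has the map
$(x,y,\pi)\mapsto\pi(t)$.
Since $U_{/Y}$ is a type, they can be concatenated.

As $\isequiv$ has at most one term up to equality, the result lifts to a path
from $(X,f,e)$ to the identity equivalence in $\sum_{Z:U}(Z\simeq Y)$.
Since $X$, $f$ and $e$ were variables, this type is contractible for every $Y:U$.
So is $\sum_{Z:U}(Z=Y)$.
The canonical map $(Z=Y)\to(Z\simeq Y)$ is thus an equivalence on total types,
and hence for each $Z$.
\end{proof}

\section{The elegant Reedy case}\label{sec:elegant}

It remains to check \ref{h1}--\ref{h3}, all of which are known.
For any Reedy category $\cC$, the Reedy model structure on $\sSet^{\cC\op}$ is
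simplicial and right proper~\cite[Theorem~15.3.4]{hir}, which is~\ref{h2}.
Its acyclic cofibrations are generated by the pushout products of the horn
inclusions $\Lambda^n_k\subseteq\Delta^n$ with the boundary inclusions
$\partial\cC(-,c)\subseteq\cC(-,c)$; see~\cite[\S15.6]{hir} or~\cite[\S7]{rv}.
These have codomain $\cC(-,c)\times\Delta^n=h_{(c,[n])}$, which gives~\ref{h3}.

A Reedy category is \emph{elegant} if every element of every presheaf of sets on
it is, in exactly one way, a degeneracy of a nondegenerate element.
Bergner and Rezk show that the Reedy cofibrations are then precisely the
monomorphisms~\cite[Proposition~3.15]{br}.
This is~\ref{h1}, and it is our only use of elegance.
Theorems~\ref{thm:model} and~\ref{thm:univalent}, with Lemma~\ref{lem:realign},
now yield the theorem of~\cite{sh15}.

\begin{thm}
Let $\cC$ be an elegant Reedy category.
Then the Reedy fibrations in $\sSet^{\cC\op}$ interpret intensional type theory
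with dependent sums, dependent products, identity types, and a cumulative
hierarchy of univalent universes $U_\kappa$, one for each inaccessible cardinal
$\kappa>|\cC|$.
The pullbacks of $\Util_\kappa\fib U_\kappa$ are exactly the $\kappa$-small Reedy
fibrations.\qed
\end{thm}

No finiteness assumption on $\cC$ was made, so the theorem covers arbitrary direct
categories as well as $\Delta$ and Joyal's categories $\Theta_n$.
For the terminal category, it is Voevodsky's theorem.

\end{document}
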